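\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ }}{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Exponentially Large Generalized Books are $\boldsymbol{p}$-Good}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $B_q^{(r)}=K_r+qK_1$. Nikiforov and Rousseau proved that
\[
r(K_{p+1},B_q^{(r)})=p(q+r-1)+1
\]
for large $q$, and asked how fast $q$ has to grow with $p$ and $r$. We show that $q\geq\exp((pr)^C)$ suffices, where $C$ is an absolute constant. The previous bound was doubly exponential in $p$. For every fixed $r\geq2$ the new bound is best possible apart from the value of $C$, and a geometric construction shows that any $C$ valid for all $r$ is at least $2$.
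\end{abstract}

Keywords: Ramsey numbers; $p$-good; generalized books; counting lemma

\section{Introduction}

Following Burr and Erd\H{o}s \cite{BE}, call a connected graph $H$ $p$-good when $r(K_p,H)=(p-1)(|V(H)|-1)+1$. Nikiforov and Rousseau \cite{NR1} proved that the generalized book $B_q^{(r)}=K_r+qK_1$ is $(p+1)$-good for all $q$ from some point on. Let $q_0(p,r)$ be the least such point. Their proof uses the regularity lemma and bounds $q_0$ by a tower. They asked for the true rate of growth, and showed that for fixed $r$ it exceeds every polynomial in $p$. Fox, He and Wigderson \cite{FHW} avoided the regularity lemma and obtained $q_0(p,r)\leq 2^{r^{10(p+1)}}$. This is doubly exponential in $p$, and is to our knowledge the best bound in the literature (cf.\ \cite{HLN}).

In this paper we prove that
\[
q_0(p,r)\leq\exp\left((pr)^C\right)\qquad\text{for all }p,r\geq2,
\]
with an absolute constant $C$ (Theorem \ref{main}). For large $p$ and $2\leq r\leq p$ a random graph gives $\log q_0\geq p^{1-1/r}/20$. Hence
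\[
\log q_0(p,r)=p^{\Theta(1)}
\]
throughout this range, which answers the question up to the constant in the exponent. We do not determine that constant. We do show that random graphs are not the worst case: once $r$ exceeds a suitable multiple of $\log p$, we have $\log q_0\geq cp^2/\log p$ (Theorem \ref{lower}). The upper bound remains valid when $K_{p+1}$ is replaced by a book with linearly many pages, and in this form it also removes an exponential from the second main theorem of \cite{FHW}.

All logarithms are natural, and $C,C_0,C_1,\ldots$ are absolute constants. The graph $G$ has $n$ vertices, and $N(v)$ is the neighborhood of $v$. As in \cite{NR1}, $bs^{(r)}(G)$ is the largest $q$ with $B_q^{(r)}\subset G$. We write $K_s(t_1,\ldots,t_s)$ for the complete $s$-partite graph with classes of the indicated sizes. Probability spaces in Sections 2--4 are finite, sets of vertices carry the uniform measure unless another is named, and $\|\cdot\|_m$ is the $L^m$-norm. We put $x_+=\max\{x,0\}$ and $x_-=(-x)_+$.

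\section{A counting lemma for spread functions}

Let $0<\eps\leq1/2$ and $L\geq1$, and let $X,Y$ be probability spaces. Call $f:X\times Y\to[0,e^L]$ \emph{$(\eps,L)$-spread} if $\E f\geq1-\eps$ and
\begin{equation}\label{spread}
\E f(x,y)a(x)b(y)\leq(1+\eps)\,\E a\,\E b+\exp(-L^2\eps^{-3})
\end{equation}
for all $a:X\to[0,1]$ and $b:Y\to[0,1]$. The constant function $1$ is an example.

The idea that upper bounds such as (\ref{spread}) force lower bounds on counts is due to Kelley and Meka \cite{KM}. It was carried over to triangles in graphs by Kelley, Lovett and Meka \cite{KLM}, and to arbitrary fixed patterns by Filmus, Hatami, Hosseini and Kelman \cite{FHHK}. We need a version in which the error is polynomial in the size of the pattern.

\begin{theorem}\label{count}
Let $N\geq2$ and $4\eps N^{33}\leq1$. Let $X_1,\ldots,X_N$ be probability spaces, and for $i<j$ let $f_{ij}$ be $(\eps,L)$-spread on $X_i\times X_j$. Then
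\[
\Big|\,\E\prod_{i<j}f_{ij}(x_i,x_j)-1\Big|\leq4\eps N^{33}.
\]
\end{theorem}

Two lemmas precede the proof. Suppose that each vertex $i$ of a graph $J$ carries a probability space $X_i$ and each edge $ij$ carries a function $f_{ij}:X_i\times X_j\to[0,e^L]$. Put $T(J)=\E\prod_{ij\in E(J)}f_{ij}(x_i,x_j)$.

\begin{lemma}\label{upper}
Let $J$ have $\ell\leq L\eps^{-2}$ edges. If all its functions are $(\eps,L)$-spread, then $T(J)\leq(1+2\eps)^\ell$. If all are $(\eps,L)$-spread except possibly one, $f$, then $T(J)\leq(1+\eps)^\ell(\E f+\ell\eps)$.
\end{lemma}

\begin{proof}
Let $f_{ij}$ be spread, and fix all variables other than $x_i,x_j$. The product of the remaining factors has the form $e^{L\ell}a(x_i)b(x_j)$, where $a$ and $b$ take values in $[0,1]$. By (\ref{spread}),
\[
T(J)\leq(1+\eps)T(J-ij)+\exp(L\ell-L^2\eps^{-3})\leq(1+\eps)T(J-ij)+\eps.
\]
Both assertions follow on deleting the spread edges one at a time.
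\end{proof}

The second lemma is a form of the positivity argument of \cite{KM,KLM}. We shall iterate it, so the loss must be linear in $\delta$ even though some degrees may be very small. The division by $\theta(w)+\theta(w')$ in its proof achieves this.

Let $X,Y,Z$ be probability spaces, and let $f,g,h$ be nonnegative functions on $X\times Z$, $Y\times Z$ and $X\times Y$. Let $W$ be the disjoint union of $X$ and $Y$, each given half of the mass. For $w\in W$ let $\phi_w$ be $f(w,\cdot)$ or $g(w,\cdot)$, according as $w\in X$ or $w\in Y$, and put $K(w,w')=\E_z\phi_w(z)\phi_{w'}(z)$.

\begin{lemma}\label{triangle}
Let $k,m$ be positive integers with $m$ odd, and put $\delta=1/k$. Suppose that

\emph{(i)} $\E f,\E g,\E h\geq1-\delta$, and $h\leq\delta2^m$ everywhere;

\emph{(ii)} each of $\E_zf$, $\E_zg$, $\E_xh$, $\E_yh$ has $L^k$-norm at most $1+\delta$;

\emph{(iii)} $\|K\|_{km}\leq1+\delta$.

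\noindent Then $\E f(x,z)g(y,z)h(x,y)\geq1-137\delta$.
\end{lemma}

\begin{proof}
For $u\geq0$, Bernoulli's inequality gives $(u-1)_+\leq\delta u^k$. Hence, for a nonnegative function $u$ and $j\geq1$,
\begin{equation}\label{bern}
\|u\|_{kj}\leq1+\delta\quad\text{implies}\quad\|(u-1)_+\|_j\leq3\delta.
\end{equation}
Put $\theta(w)=\delta+(1-\E\phi_w)_+$, so that $\delta\leq\theta\leq2$. By (i), (ii) and (\ref{bern}),
\[
\E_x\theta(x)=\delta+1-\E f+\E_x(\E_zf-1)_+\leq5\delta,
\]
and therefore
\begin{equation}\label{htheta}
\E\,h(x,y)\theta(x)\leq\E_x\theta(x)+2\,\E_x(\E_yh-1)_+\leq11\delta.
\end{equation}
The same bound holds with $\theta(y)$ in place of $\theta(x)$.

On $W\times W$ define
\[
P(w,w')=\E(\phi_w-1)(\phi_{w'}-1),\qquad Q(w,w')=\frac{P(w,w')}{\theta(w)+\theta(w')}.
\]
The matrix $P$ is positive semidefinite, and so is
\[
\frac1{\theta(w)+\theta(w')}=\int_0^\infty e^{-s\theta(w)}e^{-s\theta(w')}\,ds.
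\]
By Schur's product theorem the entrywise power $Q^m$ is positive semidefinite, so $\E Q^m\geq0$. Since $m$ is odd, this means that $\|Q_-\|_m\leq\|Q_+\|_m$. Now
\begin{equation}\label{PK}
P(w,w')=K(w,w')-1+(1-\E\phi_w)+(1-\E\phi_{w'}),
\end{equation}
so $Q\leq1+(K-1)_+/(2\delta)$. By (iii) and (\ref{bern}), $\|Q_+\|_m\leq5/2$. Markov's inequality shows that the set $B$ of pairs $(x,y)$ with $Q(x,y)<-5$ has measure at most $4\cdot2^{-m}$ in $X\times Y$. Using (\ref{PK}) outside $B$ and $K\geq0$ on $B$, we get
\[
K(x,y)\geq1-6(\theta(x)+\theta(y))-1_B(x,y).
\]
Multiply by $h$ and average. By (i) and (\ref{htheta}), the result is at least $1-\delta-132\delta-4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
For $S\subset\{1,\ldots,N\}$ let $F_S$ be the product of the $f_{ij}$ with $i,j\in S$, and let $T(S)=\E F_S$. Put $\lambda_j=4\eps N^2\,1000^j$. Lemma \ref{upper} gives $T(S)\leq1+\lambda_0$ for all $S$. Let $j_0\geq0$ be the least integer with $2(5/4)^{j_0}\geq N$. Since $(5/4)^{j_0}\leq N$ and $1000<(5/4)^{31}$, we have $\lambda_{j_0}\leq4\eps N^{33}\leq1$. It therefore suffices to prove, for $0\leq j\leq j_0$, that
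\[
T(S)\geq1-\lambda_j\qquad\text{whenever }|S|\leq2(5/4)^j.
\]
This is clear when $|S|\leq2$, and so for $j=0$.

Assume it for some $j<j_0$, and put $\lambda=\lambda_j\leq10^{-3}$. Let $3\leq|S|\leq2(5/4)^{j+1}$. Split $S$ as equally as possible into $S_1,S_2,S_3$. Any two of these parts together have at most $4|S|/5$ elements, so the induction hypothesis applies to their union.

For $b=1,2,3$, weight the space $\prod_{i\in S_b}X_i$ by the density $F_{S_b}/T(S_b)$, and call the resulting spaces $X,Y,Z$. Let $f,g,h$ be the products of the given functions between $S_1$ and $S_3$, between $S_2$ and $S_3$, and between $S_1$ and $S_2$. Then
\begin{equation}\label{TS}
T(S)=T(S_1)T(S_2)T(S_3)\,\E fgh.
\end{equation}
Let $k=\lfloor1/(5\lambda)\rfloor$ and $\delta=1/k$, so that $5\lambda\leq\delta\leq6\lambda$. Let $m$ be the least odd integer that is at least $2LN^2+k$. Note that $k\leq1/(20\eps N^2)$ and $m\leq L/\eps$.

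We check the hypotheses of Lemma \ref{triangle}. First,
\[
\E f=\frac{T(S_1\cup S_3)}{T(S_1)T(S_3)}\geq\frac{1-\lambda}{(1+\lambda)^2}\geq1-\delta,
\]
and likewise for $g$ and $h$. Also $h\leq e^{LN^2}\leq\delta2^m$.

Next let $1\leq l\leq km$. Consider the $l$-th moment of one of the functions in (ii), or of $K$ on one of the four blocks of $W\times W$. Expanding it gives $T(J)$ divided by at most $l+2$ of the numbers $T(S_b)$. Here $J$ consists of $l$ copies of one part, each joined completely to one or two copies of other parts, and every copy is a clique. Thus $J$ has at most $2lN^2\leq L\eps^{-2}$ edges. By Lemma \ref{upper}, the $l$-th root of the moment is at most
\[
(1+2\eps)^{2N^2}(1-\lambda)^{-3}\leq e^\lambda(1-\lambda)^{-3}\leq1+\delta.
\]
This gives (ii) and (iii). Lemma \ref{triangle} and (\ref{TS}) now yield
\[
T(S)\geq(1-\lambda)^3(1-822\lambda)\geq1-\lambda_{j+1},
\]
which completes the induction.
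\end{proof}

\section{The structure of graphs with many cliques}

Let $\bV=(V_1,\ldots,V_s)$ be a tuple of nonempty subsets of $V(G)$, not necessarily disjoint. Let $\kappa(\bV)$ be the probability that independent random vertices $x_i\in V_i$ are pairwise adjacent. Write $\kappa_s(G)$ for its value when every $V_i$ is $V(G)$. Given $0<\tau<1$, put
\[
\Psi_s=\min_{\bV}\Big\{\log\frac1{\kappa(\bV)}+\tau\sum_{i=1}^s\log\frac n{|V_i|}\Big\},
\]
and call a tuple attaining a finite minimum \emph{optimal}. Clearly $\Psi_1=0$ and $\Psi_s\leq\log(1/\kappa_s(G))$.

For an optimal tuple, let $\mu$ be the uniform distribution on the cliques $(x_1,\ldots,x_s)\in V_1\times\cdots\times V_s$. Define
\[
f_{ij}(u,v)=|V_i||V_j|\,\mu(x_i=u,\ x_j=v),\qquad F=\prod_{i<j}f_{ij}(x_i,x_j).
\]
Thus $f_{ij}$ vanishes on nonadjacent pairs, and $F$ is positive exactly on cliques. A \emph{density} on $V_i$ is a nonnegative function $a_i$ with mean $1$. We write $(V_i,a_i)$ for the probability space it defines.

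\begin{lemma}\label{optimal}
Let $s\geq2$, $L\geq1$, $0<\eps\leq1/8$ and $\tau=\eps^5L^{-2}$. If $\Psi_s\leq L$, then every optimal tuple has the following properties.

\emph{(i)} $\kappa(\bV)\geq e^{-L}$, and $|V_i|\geq e^{-L/\tau}n$ for all $i$.

\emph{(ii)} For nonnegative functions $a_i$ on $V_i$,
\[
\E_\mu\prod_ia_i(x_i)\leq\prod_i(\E a_i)^{1-\tau}(\max a_i)^\tau.
\]

\emph{(iii)} $\mu(x_i=u)\geq(1-\tau)/|V_i|$ for every $u\in V_i$.

\emph{(iv)} If $a_i\leq e^{1/\eps}$ and $a_j\leq1/\eps$ are densities, where $i\neq j$, then $f_{ij}$ is $(\eps,L)$-spread on $(V_i,a_i)\times(V_j,a_j)$.
\end{lemma}

\begin{proof}
Part (i) holds because every term in the definition of $\Psi_s$ is nonnegative. Comparing $\bV$ with a tuple of subsets $A_i\subset V_i$ gives
\[
\mu(A_1\times\cdots\times A_s)\leq\prod_i(|A_i|/|V_i|)^{1-\tau}.
\]
For (ii) we may assume that $\max a_i=1$. Apply this inequality to the level sets $\{a_i>y_i\}$, integrate over $y_i\in[0,1]$, and use the concavity of $x^{1-\tau}$. For (iii), apply it with $A_i=V_i\setminus\{u\}$ and the other sets unchanged, and use $(1-x)^{1-\tau}\leq1-(1-\tau)x$.

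For (iv), note that $f_{ij}\leq1/\kappa(\bV)\leq e^L$. Put $M=L^2\eps^{-3}$. Let $b,b'$ take values in $[0,1]$, and put $y=\E(a_ib)\,\E(a_jb')$. By (ii),
\[
\E f_{ij}a_ia_jbb'\leq e^{M\tau}y^{1-\tau}.
\]
If $y\geq e^{-3M}$, this is at most $e^{4M\tau}y=e^{4\eps^2}y\leq(1+\eps)y$. Otherwise it is at most $e^{-M}$. This proves (\ref{spread}). Finally, by (iii) and (ii),
\begin{align*}
\eps\,\E f_{ij}a_ia_j&=\E f_{ij}a_i-\E f_{ij}a_i(1-\eps a_j)\\
&\geq1-\tau-e^{\tau/\eps}(1-\eps)^{1-\tau}\geq\eps-4\tau/\eps,
\end{align*}
so $\E f_{ij}a_ia_j\geq1-\eps$.
\end{proof}

Nikiforov \cite{Ni} proved that a positive density of $s$-cliques forces a large complete $s$-partite subgraph. The order of the host graph in his theorem is exponential in a power of $1/\kappa_s(G)$. Our clique densities will be exponentially small, so we need the following version.

\begin{theorem}\label{blowup}
Let $s\geq2$, $t\geq1$, $L\geq1$ and $\delta=\exp(-(stL)^{C_1})$. If $n\geq1/\delta$ and $\kappa_s(G)\geq e^{-L}$, then $G$ contains $K_s(t,\ldots,t,\lceil\delta n\rceil)$.
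\end{theorem}

\begin{proof}
Put $h=st$, $\eps=10^{-2}h^{-35}L^{-1}$ and $\tau=\eps^5L^{-2}$. Choose $C_1$ so that $\delta\leq e^{-2L/\tau}$, and take an optimal tuple. Pick independently $t$ random vertices from each of $V_1,\ldots,V_{s-1}$ and one from $V_s$. Apply Theorem \ref{count} with $f_{ij}$ between vertices drawn from $V_i$ and $V_j$, and with the function $1$ between vertices drawn for the same class. The product has mean at least $1/2$ and never exceeds $e^{Lh^2}$. So it is positive with probability at least $e^{-Lh^2}/2$.

The probability that two of the vertices coincide is at most $h^2e^{-L/\tau}\leq e^{-Lh^2}/4$. Hence some choice of the first $t(s-1)$ vertices forms a $K_{s-1}(t,\ldots,t)$ with at least $e^{-Lh^2}|V_s|/4\geq\delta n$ common neighbors.
\end{proof}

For a tuple $\ba=(a_1,\ldots,a_s)$ of densities, let $\E_\ba$ denote the mean over $\prod_i(V_i,a_i)$, and let $\kappa(\ba)$ be the probability of a clique in this space. The next theorem says that passing to large subsets of an optimal tuple lowers the clique density by a factor that \emph{does not depend on $L$}. This is what will keep the losses additive.

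\begin{theorem}\label{restrict}
Let $s\geq2$, $L\geq1$, $0<\eps\leq10^{-2}s^{-35}L^{-1}$, $\tau=\eps^5L^{-2}$ and $\eps\leq\eta\leq1/2$. Let $\Psi_s\leq L$ and let $\bV$ be optimal. If $a_1,\ldots,a_s$ are densities bounded by $1/\eta$, then
\[
\kappa(\ba)\geq\kappa(\bV)\exp(-s^4/\eta^2).
\]
\end{theorem}

\begin{proof}
Throughout the proof all densities are bounded by $1/\eta$. Put
\[
\Phi=\log\frac1{\kappa(\bV)},\qquad g_{ij}=\log\max\{f_{ij},1\},\qquad D(\ba)=\sum_{i<j}\E_\ba f_{ij}g_{ij}.
\]
Then $0\leq g_{ij}\leq L$. By Lemma \ref{optimal}(iv) we have $\E_\ba f_{ij}\leq2$, so $D(\ba)\leq s^2L$. We first show that
\begin{equation}\label{jensen}
\log\frac1{\kappa(\ba)}\leq D(\ba)+1\qquad\text{for every }\ba.
\end{equation}
Put $g=\sum_{i<j}g_{ij}$ and $T=\E_\ba F$. Theorem \ref{count} gives $|T-1|\leq4\eps s^{33}$. Since $F\leq e^g$ and $F$ vanishes off cliques, Jensen's inequality gives
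\[
\kappa(\ba)\geq\E_\ba Fe^{-g}\geq T\exp\left(-\E_\ba(Fg)/T\right).
\]
For each pair $ij$, apply Lemma \ref{upper} with the exceptional function $f_{ij}g_{ij}/L$. Summing over the pairs, we obtain
\[
\frac{\E_\ba(Fg)}T\leq\frac{(1+\eps)^{s^2}}{T}\left(D(\ba)+s^4\eps L\right)\leq(1+6\eps s^{33})\left(D(\ba)+s^4\eps L\right)\leq D(\ba)+\frac12,
\]
and (\ref{jensen}) follows.

By Lemma \ref{optimal}(ii), $\kappa(\ba)\leq\kappa(\bV)\eta^{-\tau s}\leq e^{1-\Phi}$. Together with (\ref{jensen}), this shows that
\[
D'(\ba):=D(\ba)-\Phi+2\geq0\qquad\text{for every }\ba.
\]
On the other hand, $D'$ is small at the tuple $\one$ of constant densities. Indeed, $\E_\mu F=e^\Phi\E_\one F\leq2e^\Phi$, so
\[
\sum_{i<j}\E f_{ij}\log f_{ij}=\E_\mu\log F\leq\Phi+\log2.
\]
Since $f_{ij}g_{ij}\leq f_{ij}\log f_{ij}+1/e$, we get $D'(\one)\leq s^2$.

Now fix $\ba$. Let $\ba^i$ be the tuple that agrees with $\ba$ in place $i$ and with $\one$ elsewhere, and define $\ba^{ij}$ similarly. We can write $1=\eta a_i+(1-\eta)b_i$, where $b_i\leq2\leq1/\eta$ is a density. The function $D'$ is nonnegative and affine in each place, so $D'(\one)\geq\eta^2D'(\ba^{ij})$. Moreover,
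\[
D'(\ba)=\sum_{i<j}D'(\ba^{ij})-(s-2)\sum_iD'(\ba^i)+\binom{s-1}2D'(\one).
\]
This identity holds for any function of at most two places, and $D'$ is a sum of such functions. Dropping the nonpositive middle term gives $D'(\ba)\leq s^4/\eta^2$, and (\ref{jensen}) finishes the proof.
\end{proof}

\section{A Ramsey property of graphs with few cliques}

The principal result of this section is a quantitative form of the asymptotic theorem in \cite{NR1}.

\begin{theorem}\label{super}
Let $p\geq1$, $r\geq2$, $0<\xi\leq1/2$ and $\delta=\exp(-(pr/\xi)^{C_2})$. If $n\geq1/\delta$, then
\[
\kappa_{p+1}(G)\geq\delta\qquad\text{or}\qquad bs^{(r)}(\overline G)\geq(1-\xi)\frac np.
\]
\end{theorem}

We shall use a standard averaging argument that goes back to Erd\H{o}s \cite{Er}. For $X\subset V(G)$, let $\iota(X)$ be the probability that $r$ random vertices of $X$, drawn with replacement, are distinct and form an independent set.

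\begin{lemma}\label{erdos}
Let $R=2^{p+r}$, $0<\delta<1$, $n\geq1/\delta$ and $\kappa_{p+1}(G)\leq\delta$. If $|X|\geq2R^2\delta^{1/(p+1)}n$, then $\iota(X)\geq R^{-r}/4$.
\end{lemma}

\begin{proof}
Draw $R$ vertices from $X$. Since $|X|\geq R^2$, they are distinct with probability at least $1/2$. In that case they contain a $(p+1)$-clique or an independent $r$-set, because $r(K_{p+1},K_r)\leq R$. The first alternative has probability at most $R^{p+1}\delta(n/|X|)^{p+1}\leq1/4$, and the second at most $R^r\iota(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
We begin with an outline. Fox, He and Wigderson \cite{FHW} build a complete multipartite graph one class at a time. They observe that, unless $\overline G$ has a large book, many vertices have many neighbors in every existing class. Each new class shrinks the old ones, so the first class must be exponentially large, and pigeonholing over its subsets costs a second exponential. We use the same dichotomy, but apply it to optimal tuples and keep track only of $\Psi_s$. By Theorem \ref{restrict}, each step adds a polynomial amount to it.

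\textit{Details of the proof.} Set
\[
\eta=\frac\xi{4r},\qquad L=\frac{2p^5}{\eta^2},\qquad\eps=\frac1{100(p+1)^{35}L},\qquad\tau=\frac{\eps^5}{L^2},
\]
and choose $C_2$ so that $\delta\leq\exp(-2(p+1)L/\tau)$. Assume that $\kappa_{p+1}(G)<\delta$. Since $\kappa_{p+1}(G)\geq\exp(-\Psi_{p+1}/\tau)$, we have $\Psi_{p+1}>L$.

Let $s\leq p+1$ be the largest integer with $\Psi_s\leq2(s-1)p^4/\eta^2$. Then $1\leq s\leq p$. Take an optimal tuple $\bV=(V_1,\ldots,V_s)$, and call a vertex $v$ \emph{rich} if $|N(v)\cap V_i|\geq\eta|V_i|$ for every $i$.

Suppose that at least $\eta n$ vertices are rich. For each of them apply Theorem \ref{restrict}, whose conclusion is trivial when $s=1$, to the densities proportional to the indicators of the sets $N(v)\cap V_i$. This gives
\[
\kappa(V_1,\ldots,V_s,V(G))\geq\eta^{s+1}\kappa(\bV)\exp(-s^4/\eta^2).
\]
Hence $\Psi_{s+1}\leq\Psi_s+2s^4/\eta^2$, contrary to the choice of $s$.

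Therefore there are an index $i$ and a set $U$ of at least $(1-\eta)n/p$ vertices, each with fewer than $\eta|V_i|$ neighbors in $V_i$. The set $X$ of vertices of $V_i$ with at most $2\eta|U|$ neighbors in $U$ satisfies
\[
|X|\geq|V_i|/2\geq e^{-L/\tau}n/2\geq2R^2\delta^{1/(p+1)}n.
\]
By Lemma \ref{erdos}, $X$ contains an independent $r$-set. In $\overline G$ this set is the base of a book with at least
\[
(1-2r\eta)|U|-r\geq(1-\xi)n/p
\]
pages, as required.
\end{proof}

\begin{theorem}\label{asym}
Let $p,t\geq1$, $r\geq2$, $0<\xi\leq1/2$ and $\delta=\exp(-(prt/\xi)^{C_3})$. If $q\geq1/\delta$, then
\[
r\left(K_{p+1}(t,\ldots,t,\lfloor\delta q\rfloor),B_q^{(r)}\right)\leq(1+\xi)pq.
\]
\end{theorem}

\begin{proof}
Let $n=\lfloor(1+\xi)pq\rfloor$ and apply Theorem \ref{super} with $\xi/3$. Either $bs^{(r)}(\overline G)\geq q$, or Theorem \ref{blowup} applies with $s=p+1$ and $L=(3pr/\xi)^{C_2}$.
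\end{proof}

The complete $p$-partite graph with classes of size $q+r-1$ shows that
\begin{equation}\label{burr}
r(H,B_q^{(r)})\geq p(q+r-1)+1\qquad\text{whenever }\chi(H)=p+1.
\end{equation}
So, for fixed $r$, the formula $r(H,B_q^{(r)})=(1+o(1))pq$, proved in \cite{NR1} for fixed $H$, holds uniformly for all $H$ with at most $(\log q)^c$ vertices. Here $c>0$ is an absolute constant.

\section{Ramsey numbers $r(K_p,B_q^{(r)})$ for exponentially large $q$}

We now remove the error term. As in \cite{NR2}, we find not just one $(p+1)$-clique but many that share an edge.

\begin{theorem}\label{joint}
Let $p,r\geq2$, $\delta=\exp(-(pr)^{C_4})$ and $n\geq1/\delta$. Then either $bs^{(r)}(\overline G)\geq n/p-r$, or $G$ has an edge $uv$ such that $N(u)\cap N(v)$ contains at least $\delta n^{p-1}$ ordered $(p-1)$-cliques.
\end{theorem}

\begin{proof}
Suppose that both alternatives fail. Then every neighborhood contains fewer than $\delta n^p$ ordered $p$-cliques, and $\kappa_{p+1}(G)<\delta$. Theorem \ref{super}, applied with $p-1$ and $\xi=1/p$, gives $\kappa_p(G)\geq e^{-L}$, where $L=(pr)^{2C_2}$. Set
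\[
R=2^{p+r},\qquad\sigma=\frac{R^{-r}}4,\qquad\beta=\frac{e^{-L}}{4p},\qquad\alpha=\frac{\sigma^2\beta^r}{4r},
\]
\[
\eps=\min\left\{\frac1{100p^{35}L},\frac1{\log(1/\alpha)}\right\},\qquad\tau=\frac{\eps^5}{L^2},\qquad\rho=\alpha e^{-L/\tau}.
\]
Since $\log(1/\rho)$ is at most a fixed power of $pr$, we can choose $C_4$ so that
\begin{equation}\label{delta}
\delta\leq\left(\frac{\rho\,e^{-Lp}}{2R^2}\right)^{p+1}.
\end{equation}
Take an optimal tuple $(V_1,\ldots,V_p)$. By Lemma \ref{optimal}(i), every $X\subset V_i$ with $|X|\geq\alpha|V_i|$ has at least $\rho n$ vertices. By Lemma \ref{erdos}, it satisfies $\iota(X)\geq\sigma$.

In particular, a maximal family of disjoint independent $r$-sets in $V_i$ has at least $|V_i|/(2r)$ members. Fix such a family for each $i$, and define a random independent $r$-set $I_i\subset V_i$ as follows. With probability $3/4$ it is a uniformly chosen member of the family. With probability $1/4$ it is chosen uniformly among all independent $r$-sets in $V_i$.

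Fix a vertex $v$. Put $\alpha_i=|N(v)\cap V_i|/|V_i|$, and let $P_i$ be the probability that $I_i\cap N(v)=\varnothing$. The two ways of choosing $I_i$ meet $N(v)$ with probability at most $2r\alpha_i$ and $r\alpha_i/\sigma$, respectively. Hence
\begin{equation}\label{loss}
1-P_i\leq\min\left\{\frac{r\alpha_i}\sigma,\ \frac14+2r\alpha_i\right\}.
\end{equation}
Counting the independent $r$-sets in $V_i\setminus N(v)$ gives
\begin{equation}\label{gain}
P_i\geq\sigma\beta^r/4\qquad\text{if }\alpha_i\leq1-\beta.
\end{equation}

We claim that $P_1+\cdots+P_p\geq1$. Renumber so that $\alpha_1\leq\cdots\leq\alpha_p$. If $\alpha_1=0$ or $\alpha_2\leq1/(8r)$, the claim follows from (\ref{loss}). So assume that $\alpha_1>0$ and $\alpha_2>1/(8r)$.

Suppose that $\alpha_1\geq\alpha$. Let $a_i$ be the density proportional to the indicator of $N(v)\cap V_i$. Then $a_1\leq e^{1/\eps}$, and $a_i\leq8r\leq1/\eps$ for $i\geq2$. By Lemma \ref{optimal}(iv) and Theorem \ref{count}, $\E_\ba F\geq1/2$, so $\kappa(\ba)\geq e^{-Lp^2}/2$. Thus $N(v)$ contains at least $e^{-Lp^2}(\rho n)^p/2$ ordered $p$-cliques. By (\ref{delta}) this is at least $\delta n^p$, a contradiction. Hence $\alpha_1<\alpha$.

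Suppose that $\alpha_2>1-\beta$, and pick $u\in N(v)\cap V_1$. By Lemma \ref{optimal}(i) and (iii), random vertices $x_2\in V_2,\ldots,x_p\in V_p$ form a clique with $u$ with probability at least $e^{-L}/2$. The probability that one of them lies outside $N(v)$ is at most $p\beta=e^{-L}/4$. So $N(u)\cap N(v)$ contains at least $e^{-L}(\rho n)^{p-1}/4\geq\delta n^{p-1}$ ordered $(p-1)$-cliques, again a contradiction. Hence $\alpha_2\leq1-\beta$.

Now (\ref{loss}) and (\ref{gain}) give $P_1+P_2\geq1-r\alpha/\sigma+\sigma\beta^r/4=1$, proving the claim.

Summing over $v$, we find an independent $r$-set in which at least $n/p$ vertices, its own $r$ included, have no neighbor. Thus $bs^{(r)}(\overline G)\geq n/p-r$, contrary to our assumption.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $p,r\geq2$, $t\geq1$, $\delta=\exp(-(prt)^C)$ and $q\geq1/\delta$. If
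\[
K_{p+1}\subset H\subset K_{p+1}(1,1,t,\ldots,t,\lfloor\delta q\rfloor),
\]
then $r(H,B_q^{(r)})=p(q+r-1)+1$. In particular, $B_q^{(r)}$ is $(p+1)$-good whenever $q\geq\exp((pr)^C)$.
\end{theorem}

\begin{proof}
The lower bound is (\ref{burr}). Let $n=p(q+r-1)+1$ and suppose that $B_q^{(r)}\not\subset\overline G$. Then $bs^{(r)}(\overline G)\leq q-1<n/p-r$. Put $L=(pr)^{C_4}$. Theorem \ref{joint} gives an edge $uv$ for which $W=N(u)\cap N(v)$ satisfies $|W|\geq e^{-L}n$ and $\kappa_{p-1}(G[W])\geq e^{-L}$.

Choose $C$ so that $\delta\leq\exp(-L-(ptL)^{C_1})$. Then $G[W]$ contains $K_{p-1}(t,\ldots,t,\lfloor\delta q\rfloor)$. This is immediate if $p=2$, and follows from Theorem \ref{blowup} if $p\geq3$. Adding $u$ and $v$ gives a graph containing $H$.
\end{proof}

For these graphs $H$ and large $q$, the formula follows from \cite{NR2} with a tower-type bound on $1/\delta$. It was proved in \cite{FHW}, for $t\geq2$, with $1/\delta$ at most $2^{t^{1000r^2(p+1)^2}}$.

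It remains to see that an exponential is needed. Part (i) below is the random construction of \cite{NR1} with the parameters pushed further, and we claim no novelty for it. Part (ii) excludes cliques by a geometric constraint, in the tradition of Erd\H{o}s and Rogers \cite{ER}.

\begin{theorem}\label{lower}
There are constants $c>0$ and $C_0$ such that, for all sufficiently large $p$ and all $2\leq r\leq p$:

\emph{(i)} $q_0(p,r)>\exp\left(p^{1-1/r}/20\right)$;

\emph{(ii)} $q_0(p,r)>\exp\left(cp^2/\log p\right)$ if $r\geq C_0\log p$.
\end{theorem}

\begin{proof}
In each case we choose $q\geq e^{\sqrt p/20}$ and put $n=p(q+r-1)+1\leq2pq$. We then find a $K_{p+1}$-free graph $G$ of order $n$ with $B_q^{(r)}\not\subset\overline G$. We shall twice use the following fact. Among at most $n$ independent events, each of probability at most $1/(12p)$, at least $q$ occur with probability at most $(e/6)^q\leq2^{-q}$. Note also that $n^r2^{-q}=o(1)$ as $p\to\infty$.

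(i) Let $q=\lceil\exp(p^{1-1/r}/20)\rceil$. Let $\overline G$ be a random graph with edge probability $d=(12p)^{-1/r}\geq p^{-1/r}/4$. The expected number of $(p+1)$-cliques in $G$ is at most $(ne^{-dp/2})^{p+1}=o(1)$. Since $d^r=1/(12p)$, the probability that $B_q^{(r)}\subset\overline G$ is at most $n^r2^{-q}=o(1)$.

(ii) We use Gaussian concentration \cite[Theorem 5.6]{BLM}: if $y$ is a standard Gaussian vector and $\phi$ is $\ell$-Lipschitz, then each of the events $\phi(y)\geq\E\phi+x$ and $\phi(y)\leq\E\phi-x$ has probability at most $\exp(-x^2/(2\ell^2))$. Let $c_0=\E(Z/2-4)_+>0$, where $Z$ is standard normal. Put
\[
C_0=16/c_0^2,\qquad k=\lceil C_0\log p\rceil\leq r,\qquad q=\left\lceil\exp\left(p^2/(30k)\right)\right\rceil.
\]
Then $n^k\leq e^{p^2/20}$. Let $y_1,\ldots,y_n$ be independent standard Gaussian vectors in $\mathbb R^{p^2}$, and join $i$ to $j$ in $G$ when $\langle y_i,y_j\rangle<-4p$.

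We have $\E|y_1|=(1+o(1))p$. So, for a fixed nonempty set $S$, the inequalities
\begin{equation}\label{norms}
\frac p2\sqrt{|S|}\leq\Big|\sum_{i\in S}y_i\Big|\leq2p\sqrt{|S|}
\end{equation}
fail with probability at most $2e^{-p^2/10}$. With probability $1-o(1)$ they hold for all nonempty $S$ with $|S|\leq k$. In that event $G$ is $K_{p+1}$-free, since a $(p+1)$-clique $S$ would give
\[
\Big|\sum_{i\in S}y_i\Big|^2<(p+1)\cdot4p^2-(p+1)p\cdot4p=0.
\]

Now fix a $k$-set $S$, and condition on vectors $y_i$, $i\in S$, that satisfy (\ref{norms}) for all nonempty subsets of $S$. The function
\[
\phi(y)=\sum_{i\in S}\left(-\langle y_i,y\rangle-4p\right)_+
\]
is continuous and piecewise linear, and its gradients are subsums of the vectors $-y_i$. So it is $2p\sqrt k$-Lipschitz. Since $|y_i|\geq p/2$, its Gaussian mean is at least $c_0kp$. A vertex $j\notin S$ has no neighbor in $S$ exactly when $\phi(y_j)=0$. These events are independent, and each has probability at most
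\[
\exp(-c_0^2k/8)\leq p^{-2}\leq\frac1{12p}.
\]
A union bound over $S$ shows that, with probability $1-o(1)$, no $k$-set has $q$ common neighbors in $\overline G$. As $k\leq r$, this gives $B_q^{(r)}\not\subset\overline G$.
\end{proof}

Taking $r=\lceil C_0\log p\rceil$ in part (ii) shows that the constant $C$ in Theorem \ref{main} is at least $2$. The value that our proof gives is much larger. We do not know whether $\log q_0=p^{2+o(1)}$ for this $r$, or whether $\log q_0=p^{1-1/r+o(1)}$ when $r$ is fixed.

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} \textbf{7} (1983), 39--51.

\bibitem{Er} P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{7} (1962), 459--464.

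\bibitem{ER} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs, \emph{Canad. J. Math.} \textbf{14} (1962), 702--707.

\bibitem{FHHK} Y. Filmus, H. Hatami, K. Hosseini and E. Kelman, Sparse graph counting and Kelley--Meka bounds for binary systems, \emph{Proc. 65th IEEE Symposium on Foundations of Computer Science}, 2024.

\bibitem{FHW} J. Fox, X. He and Y. Wigderson, Ramsey goodness of books revisited, \emph{Adv. Comb.} (2023), Paper No. 4.

\bibitem{HLN} P. Huang, Q. Lin and L. Niu, Star-critical Ramsey numbers involving large generalized books, arXiv:2610.11151.

\bibitem{KLM} Z. Kelley, S. Lovett and R. Meka, Explicit separations between randomized and deterministic Number-on-Forehead communication, \emph{Proc. 56th ACM Symposium on Theory of Computing}, 2024.

\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science}, 2023.

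\bibitem{Ni} V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 23--25.

\bibitem{NR1} V. Nikiforov and C. C. Rousseau, Large generalized books are $p$-good, \emph{J. Combin. Theory Ser. B} \textbf{92} (2004), 85--97.

\bibitem{NR2} V. Nikiforov and C. C. Rousseau, Ramsey goodness and beyond, \emph{Combinatorica} \textbf{29} (2009), 227--262.

\end{thebibliography}

\end{document}
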